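\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title[Fundamental Domains]{Projections onto Fundamental Domains of
Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

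\begin{abstract}
Drton and Klivans projected the points of a generic orbit of a reflection
group of type $A_n$, $B_n$ or $D_n$ onto a fundamental chamber, and showed
that the characteristic polynomial counts them by face dimension. We
extend this theorem to every finite orthogonal group. If projections onto
a half-open fundamental domain are counted by inclusion-exclusion, then
the count in dimension $k$ is the number of group elements with a
$k$-dimensional fixed space. We also characterize all identities of this
kind. In particular, the weighted form of the theorem holds for a tiling
by convex polyhedra only if the tiling is a hyperplane arrangement, and
for a closed fundamental cone only if its translates are the chambers of
a reflection group. Finally, we compute the analogous projection volumes
for compact groups with abelian identity component and show that they are
rational. Rationality fails for $SO(3)$.
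\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When the mean of a normal vector is constrained to a polyhedral cone
$\cC\subseteq\R^n$, its maximum likelihood estimate is the point
$\pi_\cC(x)$ of the cone nearest to the observation $x$. We call this
projection $k$-dimensional if the smallest face containing it has
dimension $k$. The probability $\nu_k$ of this event for a standard
normal $x$ is the $k$-th projection volume of $\cC$, and these numbers
determine the null distribution of the likelihood ratio statistic. They
are seldom known exactly. One way to find them is to average over a finite
group $G\subset O(n)$, which leads to the following question.

\begin{problem}
\label{prob:1}
For which cones $\cC$ and groups $G$ is the number of $g\in G$ with
$k$-dimensional projection $\pi_\cC(gx)$ the same for all generic $x$, and
what is this number?
\end{problem}

Drton and Klivans \cite{DK}, extending work of Miles \cite{Miles}, treated
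the chambers of the reflection groups $A_n$, $B_n$ and $D_n$. They
obtained the absolute values of the coefficients of the characteristic
polynomial and conjectured the same answer for all reflection groups. The
resulting formula for $\nu_k$ was proved by Bibikov and Zhgoon \cite{BZ}
and by Klivans and Swartz \cite{KS}. The conjecture itself is contained in
the following theorem of Lofano and Paolini \cite{LP} and Kabluchko
\cite{Kab}; see also the closing remarks of \cite{BZ}.

\begin{theorem}
\label{thm:known}
For a finite arrangement of affine hyperplanes and a generic point $x$,
the number of closed regions onto which $x$ has a $k$-dimensional
projection is the absolute value of the coefficient of $t^k$ in the
characteristic polynomial.
\end{theorem}

Backman, Manecke and Sanyal \cite{BMS} explained and refined this theorem
by means of valuations. All of these formulas require a hyperplane
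arrangement, and without one the count can depend on $x$.

\begin{example}
\label{ex:rot}
Let $G$ be the group of rotations of $\R^2$ of order $3$, and let $\cC$ be
a closed sector of angle $2\pi/3$. A generic $x$ makes an acute angle with
$j$ of the three rays that bound the sectors $g\cC$, where both $j=1$ and
$j=2$ occur. The orbit of $x$ then has $1$, $j$ and $2-j$ projections of
dimension $2$, $1$ and $0$. \qed
\end{example}

The obstacle is that this sector meets some orbits twice, which a closed
chamber of a reflection group never does. We therefore allow parts of the
boundary to be removed. Write $[P]$ for the indicator function of $P$. A
\emph{polyhedral function} is a finite real linear combination
$f=\sum_ic_i[P_i]$ with $P_i$ non-empty closed convex polyhedra. We call a
set \emph{constructible} if its indicator function is polyhedral. For an
inner product $\omega$ on $\R^n$, let $\dim(x,P;\omega)$ be the dimension
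of the $\omega$-projection of $x$ onto $P$, and put
\begin{equation}
\label{eq:Phi}
\Phi(f;x,\omega)=\sum_i c_i\,t^{\dim(x,P_i;\omega)}.
\end{equation}
For generic $x$ this depends only on $f$ (Lemma~\ref{lem:add}). A
\emph{strict fundamental domain} of $G$ is a constructible set that meets
each orbit exactly once. Every finite group has one that is a convex cone.
Let $\Fix(g)=\ker(g-1)$ and $(g\omega)(u,v)=\omega(g^{-1}u,g^{-1}v)$.

\begin{theorem}
\label{thm:groups}
Let $G\subset O(n)$ be any finite group, $\cD$ a strict fundamental
domain, and $\omega$ any inner product. Then for generic $x$,
\[
\sum_{g\in G}\Phi([\cD];gx,g\omega)=\sum_{g\in G}t^{\dim\Fix(g)}.
\]
\end{theorem}

For a real reflection group we may take $\cD$ to be a closed chamber, so
that the left side is an ordinary count. The right side is then
$\prod_i(t+e_i)$, where the exponents $e_i$ are the roots of the
characteristic polynomial \cite{ST,OT}. This recovers the theorem and the
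conjecture of Drton and Klivans, as well as their weighted theorem for
$A_n$ and $B_n$. For a complex reflection group with degrees $d_i$ we
obtain $\prod_i(t^2+d_i-1)$, again by \cite{ST}.
Theorem~\ref{thm:characters} below gives a version that holds for every
$x$ and for every real representation of $G$.

Our second result characterizes all identities of this kind. Applied to
$f=\sum_g[g\cC]$, it gives a necessary and sufficient condition in
Problem~\ref{prob:1}. By a \emph{flat} we mean a non-empty affine subspace.

\begin{theorem}
\label{thm:converse}
Let $f$ be a polyhedral function on $\R^n$.
\begin{enumerate}
\item[(a)] For a fixed inner product $\omega$, the polynomial
$\Phi(f;x,\omega)$ is the same for all generic $x$ if and only if $f$ is a
linear combination of indicator functions of flats and of differences
\begin{equation}
\label{eq:diff}
[P+Z]-[P+Z'],
\end{equation}
where $P$ is a polyhedron in a linear subspace $U$, and $Z,Z'$ are flats of
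equal dimension in the $\omega$-orthogonal complement of $U$.
\item[(b)] If $f=\sum_Xc_X[X]$ is a linear combination of flats, then
$\Phi(f;x,\omega)=\sum_Xc_Xt^{\dim X}$ for every $\omega$ and generic $x$.
If $f$ is not of this form, then the inner products for which
$\Phi(f;x,\omega)$ is generically constant lie in a proper algebraic set.
\end{enumerate}
\end{theorem}

It follows that the unsigned theorems, in their weighted form, cannot be
extended to any other tiling. Tilings are not assumed to be face-to-face.

\begin{corollary}
\label{cor:tilings}
Consider a tiling of $\R^n$ by finitely many $n$-dimensional convex
polyhedra. The following are equivalent.
\begin{enumerate}
\item[(i)] For every inner product and every $k$, the number of tiles onto
which $x$ has a $k$-dimensional projection is the same for all generic $x$.
\item[(ii)] The tiles are the closed regions of a hyperplane arrangement.
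\end{enumerate}
If the tiles are the translates of one cone under a finite subgroup of
$O(n)$, then these conditions hold if and only if the tiles are the
chambers of a reflection group.
\end{corollary}

Taking expectations in Theorem~\ref{thm:groups} shows that all strict
fundamental domains of $G$ have the same projection volumes, and that
these are rational. They may thus be regarded as invariants of the orbit
space $\R^n/G$. In Section~\ref{sec:compact} we define them for compact
groups by curvature integrals, and we prove the following result.

\begin{theorem}
\label{thm:compact}
If the identity component of a compact group $G\subset O(n)$ is abelian,
then all projection volumes of $\R^n/G$ are rational. For $SO(3)$ acting
on $3\times3$ matrices by left multiplication,
$\nu_4/\nu_6=96\sqrt2-126$.
\end{theorem}

The first assertion comes from an explicit formula,
Proposition~\ref{prop:torus}. The closest earlier result is due to Lin and
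Mendes \cite{LM}. In our terms, it says that the top projection volume is
rational for every compact group.

\section{Polyhedral Functions}
\label{sec:poly}

In this section we collect the facts about projections and fundamental
domains that our proofs require. A statement holds for \emph{generic} $x$
if it holds outside a finite union of proper flats.

\subsection{Additivity of Projections}

Every polyhedral function is constant on the relatively open cells of some
affine hyperplane arrangement. The indicator function of such a cell is a
signed sum of the indicator functions of the faces of its closure. Hence
all Boolean combinations of half-spaces are constructible. Moreover, a
polyhedral function whose support has dimension at most $k$ is a linear
combination of polyhedra of dimension at most $k$.

Let $\pi_P(x;\omega)$ be the point of the polyhedron $P$ nearest to $x$
with respect to $\omega$. The points that project into the relative
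interior of a face $F$ form the sum of that relative interior and the
normal cone at $F$. Therefore each coefficient in (\ref{eq:Phi}) is a
polyhedral function of $x$. For $f=\sum_ic_i[P_i]$ we also consider the
signed sum of point masses
\[
\Pi(f;x,\omega)=\sum_ic_i\,\delta_{\pi_{P_i}(x;\omega)}.
\]
The next lemma is known. Its first part is the additivity of Schneider's
index function \cite{Sch}, and its second part was proved for cones in
\cite{BMS}. We include the short proof.

\begin{lemma}
\label{lem:add}
Suppose $\sum_ic_i[P_i]=0$. Then $\sum_ic_i\delta_{\pi_{P_i}(x;\omega)}=0$
for every $x$, and $\sum_ic_it^{\dim(x,P_i;\omega)}=0$ for generic $x$.
\end{lemma}

\begin{proof}
We omit $\omega$ from the notation. We use the existence of the Euler
characteristic \cite[Thm.~I.7.4]{Bar}: if $\sum_ic_i[K_i]=0$ for compact
convex sets $K_i$, then the $c_i$ with $K_i\neq\emptyset$ sum to zero.

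Fix points $x$ and $p$. Let $B$ be a closed ball around $p$ that misses
every $P_i$ not containing $p$. Let $I$ be the set of all $i$ with
$p\in P_i$ and $\pi_{P_i}(x)\ne p$. For $i\in I$, the segment from $p$ to
$\pi_{P_i}(x)$ contains a point of $P_i\cap B$ that is closer to $x$ than
$p$ is. Choose a closed ball $B'$ around $x$ that contains these finitely
many points but not $p$, or take $B'=\emptyset$ if $I$ is empty. Then
$P_i\cap B\cap B'$ is non-empty exactly for $i\in I$, so
$\sum_{i\in I}c_i=0$. Evaluating the given relation at $p$ shows that the
$c_i$ with $p\in P_i$ also sum to zero. By subtraction, so do the $c_i$
with $\pi_{P_i}(x)=p$. This is the first claim.

Let $X$ range over the affine hulls of the faces of the $P_i$. The affine
maps $\pi_X$ are distinct, so for generic $x$ the points $\pi_X(x)$ are
distinct. If $\pi_{P_i}(x)$ lies in the relative interior of a face with
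affine hull $X$, then it equals $\pi_X(x)$. Hence the coefficient of $t^k$
in the second sum is the mass that the first sum gives to
$\{\pi_X(x):\dim X=k\}$, which is zero.
\end{proof}

\subsection{Fundamental Domains}

Let $G\subset O(n)$ be finite. Each orbit has a unique lexicographically
largest point. Therefore
\[
\cD=\{y\in\R^n: y-gy\ge_{\mathrm{lex}}0\text{ for all }g\in G\}
\]
is a strict fundamental domain, and it is a convex cone.

For a constructible set $\cK$ put $f_\cK=\sum_{g\in G}[g^{-1}\cK]$. If
$G_y$ denotes the stabilizer of $y$, then
\begin{equation}
\label{eq:fK}
f_\cK(y)=\#\{g\in G: gy\in\cK\}=|G_y|\cdot|\cK\cap Gy|.
\end{equation}
Since $\pi_P(gx;g\omega)=g\,\pi_{g^{-1}P}(x;\omega)$ for every polyhedron
$P$, we have for generic $x$
\begin{equation}
\label{eq:orbit}
\sum_{g\in G}\Phi([\cK];gx,g\omega)=\Phi(f_\cK;x,\omega).
\end{equation}

\begin{example}
In Example~\ref{ex:rot}, let $\ell$ be one of the two closed rays that
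bound $\cC$. Then $[\cD]=[\cC]-[\ell]+[\{0\}]$ defines a strict fundamental
domain. Summing over the orbit of $x$ gives
\[
(t^2+jt+2-j)-(jt+3-j)+3=t^2+2.
\]
This no longer depends on $j$. It counts the identity and the two
rotations. \qed
\end{example}

\section{Main Results}
\label{sec:main}

\subsection{Finite Groups}

Theorem~\ref{thm:groups} is the case of the trivial representation in the
following statement.

\begin{theorem}
\label{thm:characters}
Let $G\subset O(n)$ be finite and let $E$ be a real representation of $G$.
Suppose the constructible set $\cK$ meets every orbit $Gy$ in exactly
$\dim E^{G_y}$ points. Then for every inner product $\omega$ and generic $x$,
\[
\sum_{g\in G}\Phi([\cK];gx,g\omega)=\sum_{g\in G}\tr(g|E)\,t^{\dim\Fix(g)}.
\]
Moreover, for every $x$ and every $G$-invariant function $h$,
\[
\sum_{g\in G}\int h\,d\Pi([\cK];gx,g\omega)
=\sum_{g\in G}\tr(g|E)\,h\bigl(\pi_{\Fix(g)}(x;\omega)\bigr).
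\]
\end{theorem}

\begin{proof}
By (\ref{eq:fK}), we have
$f_\cK(y)=|G_y|\dim E^{G_y}=\sum_{g\in G_y}\tr(g|E)$. In other words,
\begin{equation}
\label{eq:burnside}
\sum_{g\in G}[g^{-1}\cK]=\sum_{g\in G}\tr(g|E)\,[\Fix(g)].
\end{equation}
The first claim follows from (\ref{eq:orbit}) and Lemma~\ref{lem:add}.
Because $h$ is invariant, the left side of the second claim equals
$\int h\,d\Pi(f_\cK;x,\omega)$, and Lemma~\ref{lem:add} applies again.
\end{proof}

Identity (\ref{eq:burnside}) is a local form of Burnside's lemma. It takes
the place of the expansion
\begin{equation}
\label{eq:zaslavsky}
\sum_P[P]=\sum_X|\mu(X)|\,[X]
\end{equation}
of the closed regions of an arrangement in terms of its flats and its
M\"obius function; see \cite{BMS} and \cite[Lemma~2.4]{Kab2}.

\begin{remark}
For a reflection group with closed chamber $\cC$, the second claim
describes the non-generic orbits as well. For every $x$, the multiset of
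the projections $\pi_\cC(gx)$ equals the multiset of the representatives
in $\cC$ of the points $\pi_{\Fix(g)}(x)$.
\end{remark}

\begin{example}
Index the coordinates of $\R^n$ by the cells of a Young diagram $\lambda$.
Let $\cK_\lambda$ be the cone of real fillings that increase weakly along
rows and strictly down columns. By Young's rule,
Theorem~\ref{thm:characters} applies to $\cK_\lambda$, the symmetric group,
and its irreducible representation of shape $\lambda$. The right side is
$n!$ times the specialization $s_\lambda(1^t)$ of the Schur function. So by
the hook-content formula \cite[Cor.~7.21.4]{EC2},
\[
\sum_{g\in S_n}\Phi([\cK_\lambda];gx,g\omega)
=n!\prod_{u\in\lambda}\frac{t+c(u)}{h(u)},
\]
where $c(u)$ and $h(u)$ are the content and hook length of the cell $u$.
For a single row these are the Stirling numbers found by Miles. \qed
\end{example}

\subsection{A Fixed Inner Product}

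In this subsection $\omega$ is fixed and omitted from the notation. Let $U$
be a linear subspace, $h$ a polyhedral function on $U$, and
$Z\subseteq U^\perp$ a flat. We write $h\otimes Z$ for the function on
$U\oplus U^\perp$ given by $u+z\mapsto h(u)[Z](z)$. Projection onto an
orthogonal product is computed factor by factor, so
\begin{equation}
\label{eq:product}
\Phi(h\otimes Z;x)=t^{\dim Z}\,\Phi(h;\pi_U(x)).
\end{equation}
Let $\cF_d$ be the span of all $h\otimes Z$ with $\dim U\le d$, and let
$\cF_{-1}=0$. Thus $\cF_0$ is spanned by the flats, and $\cF_n$ contains
all polyhedral functions.

Call a polyhedral function on $U$ \emph{degenerate} if it is a linear
combination of polyhedra each of which contains a line or has empty
interior in $U$. A polyhedral function that vanishes generically is
degenerate. So is one that is invariant under translation along a line.

\begin{lemma}
\label{lem:degenerate}
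If $\dim U=d\geq 1$ and $h$ is degenerate, then $h\otimes Z\in\cF_{d-1}$.
\end{lemma}

\begin{proof}
If $P\subseteq U$ contains a line with direction space $L$, then $P=P'+L$
with $P'\subseteq U\cap L^\perp$, and $P+Z=P'+(L+Z)$. If $P$ lies in a
hyperplane $a+U'$ of $U$, where $a\perp U'$, then $P+Z=(P-a)+(a+Z)$.
\end{proof}

The next lemma separates the contributions of different subspaces.

\begin{lemma}
\label{lem:separate}
Let $U_0,\dots,U_m$ be distinct linear subspaces with
$\dim U_i\le\dim U_0=d$, where $d\ge1$. Let $\varphi_i$ be a polyhedral
function on $\R^n$ that is invariant under translation by $U_i^\perp$. If
$\sum_i\varphi_i$ vanishes generically, then the restriction of $\varphi_0$
to $U_0$ is degenerate.
\end{lemma}

\begin{proof}
Choose $z\in U_0^\perp$ such that $z\notin U_i^\perp$ whenever $i\geq1$ and
$\dim U_i=d$. For each $i\ge1$ the space $U_i^\perp+\R z$ then has
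codimension less than $d$, so it contains a line of $U_0$. Put
\[
\psi_i(x)=\lim_{s\to\infty}\varphi_i(x+sz).
\]
For the indicator function of a polyhedron, such a limit is either zero or
is obtained by dropping the defining inequalities that are not invariant
along $z$. Hence $\psi_i$ is polyhedral. It is invariant under
$U_i^\perp+\R z$, and $\psi_0=\varphi_0$.

Let $\Sigma$ be a finite union of proper flats outside which
$\sum_i\varphi_i=0$. If $x\notin\Sigma$, then $x+sz\notin\Sigma$ for large
$s$, so $\sum_i\psi_i(x)=0$. Fix $x_0\notin\Sigma$. For generic $u\in U_0$
we obtain
\[
\varphi_0(\pi_{U_0}(x_0)+u)=\varphi_0(x_0+u)=-\sum_{i\ge1}\psi_i(x_0+u).
\]
Each term on the right is invariant along a line of $U_0$ and is thus
degenerate. Translates of degenerate functions are degenerate, and the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(a)]
Let $\cN$ be the span of the differences (\ref{eq:diff}). By
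(\ref{eq:product}), $\Phi$ vanishes on $\cN$, and $\Phi([X];x)=t^{\dim X}$
for a flat $X$. So the condition is sufficient.

For necessity, we may subtract a combination of flats and assume that
$\Phi(f;x)=0$ generically. We show that such a function $f\in\cF_d$ lies in
$\cF_{d-1}+\cN$. Descending from $d=n$ then gives $f\in\cN$.

If $d=0$, then modulo $\cN$ we have $f=\sum_jc_j[Z_j]$ with $\dim Z_j=j$,
and $\sum_jc_jt^j=0$ forces $f\in\cN$. Let $d\ge1$. Modulo $\cN$ we may use
a single flat $Z_{U,j}\subseteq U^\perp$ for each subspace $U$ and each
dimension $j$. Hence we may assume that
\[
f=f'+\sum_U\sum_j h_{U,j}\otimes Z_{U,j},\qquad f'\in\cF_{d-1},
\]
where $U$ runs over finitely many distinct subspaces of dimension $d$. By
Lemma~\ref{lem:degenerate} we may move all terms with degenerate $h_{U,j}$
into $f'$. Suppose that a term remains. Fix its subspace $U$, and let $J$
be the largest index $j$ that remains for this $U$.

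By (\ref{eq:product}), each coefficient of $\Phi(f;x)$ is a sum of the kind
considered in Lemma~\ref{lem:separate}, with $U_0=U$. Therefore every
coefficient of
\[
\sum_{j\le J}t^j\,\Phi(h_{U,j};u)
\]
is a degenerate function of $u\in U$. Now $\Phi(h_{U,j};u)$ has degree at
most $d$. Its coefficient of $t^d$ equals $h_{U,j}(u)$ for generic $u$,
because the projection of $u$ onto $P\subseteq U$ is $d$-dimensional
exactly when $u$ is interior to $P$. The coefficient of $t^{J+d}$ in the
sum is thus generically equal to $h_{U,J}$. So $h_{U,J}$ is degenerate,
which is a contradiction.
\end{proof}

\subsection{Varying the Weights}

The differences (\ref{eq:diff}) rely on orthogonality, and we now show that
a generic change of inner product destroys the resulting cancellations.

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
The first assertion follows from Lemma~\ref{lem:add}. Suppose that $f$ is
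not a combination of flats. Subtract such a combination so as to make the
dimension $k$ of the support of $f$ as small as possible. Points are flats,
so $k\ge1$. Write $f=\sum_ic_i[P_i]$ with $\dim P_i\le k$. For a
$k$-dimensional flat $X$, let $f_X$ be the sum of the terms for which $P_i$
has affine hull $X$. Only finitely many $X$ occur, and the coefficient of
$t^k$ in $\Phi(f;x,\omega)$ is generically
\begin{equation}
\label{eq:top}
\sum_Xf_X(\pi_X(x;\omega)).
\end{equation}

For each $X$, choose finitely many hyperplanes $Y$ of $X$ outside which
$f_X$ is locally constant. By the minimality of $k$, some $f_{X_0}$ is not
generically constant on $X_0$. It therefore jumps across a non-empty
relatively open subset $O$ of one of the chosen hyperplanes
$Y_0\subset X_0$. The term of (\ref{eq:top}) indexed by $X$ is locally
constant outside the hyperplanes
\[
H_\omega(X,Y)=\{x\in\R^n:\pi_X(x;\omega)\in Y\}.
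\]
Suppose that $H_\omega(X_0,Y_0)$ differs from all the others. Then there is
a point that projects into $O$ and lies on none of the others. Exactly one
term of (\ref{eq:top}) jumps there, so the sum is not generically constant.

It remains to examine the equation
$H_\omega(X,Y)=H_\omega(X_0,Y_0)$ for $(X,Y)\ne(X_0,Y_0)$. It is an
algebraic condition on $\omega$, because $\pi_X$ depends rationally on
$\omega$ with a non-vanishing denominator. We need one $\omega$ for which
it fails. Note that $H_\omega(X,Y)$ contains $Y$, and that its normal is the
direction $u$ in $X$ orthogonal to $Y$. In particular $X=Y+\R u$.

If $Y=Y_0$, then equality of the hyperplanes would give $X=X_0$, so the
equation never holds. If $Y\ne Y_0$, choose a hyperplane $H\supseteq Y_0$
of $\R^n$ that contains neither $Y$ nor $X_0$. Choose $u$ with
$X_0=Y_0+\R u$. Then $u$ is not parallel to $H$, so it is normal to $H$ for
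some $\omega$. For this inner product $H_\omega(X_0,Y_0)=H$, which does not
contain $Y$.
\end{proof}

\begin{example}
Let $G$ be a reflection group and $\cK$ a union of relatively open faces of
its arrangement. By (\ref{eq:fK}) and M\"obius inversion, $f_\cK$ is a
combination of flats if $|\cK\cap Gy|$ depends only on the smallest flat of
the arrangement that contains $y$. This condition is also necessary, since
a combination of flats is generically constant on every flat. For instance,
take $G=B_n$ and the closed convex cone
\[
\cK=\{y\in\R^n: y_1\le\dots\le y_n,\ y_j\ge0\}.
\]
A point of $\cK\cap Gy$ is determined by how many copies of each non-zero
absolute value receive a minus sign, with at most $j-1$ minus signs in
total. The number of choices depends only on the multiset of multiplicities
of these values. So the ordinary counts of Problem~\ref{prob:1} are
constant for this cone and any weights. \qed
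\end{example}

\subsection{Tilings}

\begin{proof}[Proof of Corollary~\ref{cor:tilings}]
Let $f$ be the sum of the indicator functions of the closed tiles. By
Theorem~\ref{thm:converse}(b), condition (i) says that $f$ is a combination
of flats. Thus (ii) implies (i) by (\ref{eq:zaslavsky}). Conversely, assume
(i), and let $H$ be the affine hull of a facet of a tile. Then $f$ is
generically constant on $H$. Since $f\ge2$ on the facet and $f=1$ in the
interior of each tile, $H$ meets the interior of no tile. So each tile lies
in a closed region of the arrangement $\mathcal A$ of all such hyperplanes.
It is bounded by hyperplanes of $\mathcal A$, so it equals that region.

Now suppose that the regions of $\mathcal A$ are cones permuted
transitively by $G\subset O(n)$. For a region $R$, let $z_R$ be the sum over
all $H\in\mathcal A$ of the unit normal $\pm\alpha_H$ that points toward
$R$. Then $gz_R=z_{gR}$, so all $z_R$ lie on one sphere. Let $Y$ be a flat
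of $\mathcal A$ of codimension two. For the regions around a generic point
of $Y$, the $z_R$ are the vertices of a translate of the polygon
$\sum_{H\supseteq Y}[-\alpha_H,\alpha_H]$. This polygon is equilateral and
inscribed in a circle, so it is regular. Hence the hyperplanes through $Y$
are equally spaced, and reflection in any one of them permutes them. As $Y$
was arbitrary, the vectors $\pm\alpha_H$ form a root system, and
$\mathcal A$ is its reflection arrangement.
\end{proof}

The last step is known. It is close to Winter's classification of
vertex-transitive zonotopes \cite{Win}, and the reduction to rank two
appears in \cite{EKR}. For arrangements whose regions are merely assumed
isometric, see \cite{EKR,CCA}.

\begin{remark}
The weights in Corollary~\ref{cor:tilings} cannot be dropped. Tile the upper
half of $\R^3$ by the four coordinate octants, and the lower half by four
octants turned through $\pi/4$ about the vertical axis. These tiles form one
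orbit of a cyclic group of order $8$, and they are not the regions of an
arrangement. For the standard inner product, the counts are nevertheless
always given by $(t+1)^3$. Here the differences (\ref{eq:diff}) occur, with
$P$ a vertical ray and $Z,Z'$ horizontal lines. We do not know whether a
closed convex fundamental cone with constant unweighted counts must itself
be a chamber of some reflection group, as it is in this example.
\end{remark}

\section{Compact Groups}
\label{sec:compact}

\subsection{Projection Volumes of Orbit Spaces}

The polynomial $\sum_k\nu_kt^k$ of a polyhedral cone is a sum over its
faces $F$ of $t^{\dim F}$ times the solid angle of $F$ times the external
angle at $F$. Its value at $t=1$ is $1$. We use this description as a model
for orbit spaces. Their strata are curved, so the solid angles are replaced
by the curvature integrals of Weyl's tube formula \cite{Weyl}.

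Let $M$ be an $m$-dimensional Riemannian manifold with curvature tensor
$R_{ijkl}$ in an orthonormal frame at $y$, where $R_{ijij}$ is the sectional
curvature. Let $\xi_1,\eta_1,\dots,\xi_m,\eta_m$ generate an exterior
algebra, and let $\Top$ denote the coefficient of
$\xi_1\eta_1\cdots\xi_m\eta_m$. Weyl's integrands are the coefficients of
\begin{align*}
\kappa_y(t)&=\Top\exp\Bigl(t\sum_i\xi_i\eta_i+
\frac14\sum_{i,j,k,l}R_{ijkl}\,\xi_i\eta_k\xi_j\eta_l\Bigr)\\
&=t^m+\tfrac12\scal(y)\,t^{m-2}+\cdots.
\end{align*}
If $M$ is a submanifold of a Euclidean space, then $\kappa_y(t)$ is the
expectation of $\det(t+S)$, where $S$ is the shape operator for a standard
Gaussian normal vector.

Let a compact group $G$ act orthogonally on a Euclidean space $V$, and let
$M$ be the manifold of principal orbits with the quotient metric. Put
\[
\beta(V,G;t)=(2\pi)^{-m/2}\int_Me^{-|y|^2/2}\kappa_y(t)\,dy.
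\]
For a stabilizer $H=G_y$, let $N(H)$ be its normalizer. Let $U_H$ be the
orthogonal complement of the $H$-fixed vectors in the normal space to the
orbit at $y$. Summing over the finitely many conjugacy classes of
stabilizers, we define
\begin{equation}
\label{eq:def}
\nu(V/G;t)=\sum_k\nu_kt^k=\sum_{(H)}\gamma(U_H,H)\,\beta(V^H,N(H)/H;t).
\end{equation}
The external angles $\gamma(U,H)$, for representations with $U^H=0$, are
fixed by the rule $\nu(U/H;1)=1$. This is a recursion on $\dim U$, because
the origin contributes $\gamma(U,H)$ to $\nu(U/H;1)$ and all other terms
involve smaller representations. A coefficient $\nu_k$ is defined whenever
the integrals that enter it converge absolutely.

For finite groups this agrees with Theorem~\ref{thm:groups}. Indeed, then
$U_H=(V^H)^\perp$ and $\beta(V^H,N(H)/H;t)=t^{\dim V^H}|H|/|N(H)|$. Each
$\Fix(g)$ equals $V^H$ for a unique stabilizer $H$, which contains $g$. So if
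$\gamma(U,H)$ is taken to be the fraction of elements of $H$ that fix no
non-zero vector of $U$, then (\ref{eq:def}) becomes
$|G|^{-1}\sum_gt^{\dim\Fix(g)}$. This equals $1$ at $t=1$, so these
fractions solve the recursion.

\subsection{Tori}

Let $T=\R^r/2\pi\Z^r$ act faithfully on $V=\R^{n_0}\oplus(\R^2)^N$. The
element $\phi$ fixes $\R^{n_0}$ and rotates the $j$-th plane through the
angle $(\lambda_j,\phi)$, where $\lambda_j\in\Z^r\setminus\{0\}$. Call
$S\subseteq\{1,\dots,N\}$ spanning if the $\lambda_j$ with $j\in S$ span
$\R^r$.

\begin{proposition}
\label{prop:torus}
The integral $\beta(V,T;t)$ converges absolutely, and
\[
\beta(V,T;t)=t^{n_0+r}\sum_{S\text{ spanning}}v_S\,(t^2-1)^{|S|-r},
\]
where the numbers
\[
v_S=\frac1{(2\pi)^r}\int_{\R^r}\prod_{j\in S}\frac{1}{1+(\lambda_j,\phi)^2}\,d\phi
\]
are rational.
\end{proposition}

The proof writes the curvature as an average over three Gaussian vectors in
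$\R^r$, which is a Hubbard--Stratonovich transformation. It then reduces
three vectors to one, in the manner of the dimensional reduction of
\cite{BI}.

\begin{proof}
Let $n=\dim V$, and let $J$ be the quarter turn of the plane. View
$\phi\in\R^r$ as the skew-symmetric matrix that acts on the $j$-th plane by
$(\lambda_j,\phi)J$. Fix $x\in V$ with trivial stabilizer, and let $\Delta$
be the determinant of the quadratic form $\phi\mapsto|\phi x|^2$. The orbit
of $x$ has volume $(2\pi)^r\Delta^{1/2}$. Let $\phi$ be random with density
$(2\pi)^{-r/2}\Delta^{1/2}e^{-|\phi x|^2/2}$, so that $\phi x$ is a standard
Gaussian vector tangent to the orbit.

\emph{Step 1: Curvature.} By O'Neill's formula \cite{ON}, the plane spanned
by orthonormal horizontal vectors $Y,Z$ has sectional curvature $3|A_YZ|^2$
in the quotient. Here $A_YZ$ is the vertical part of $\nabla_YZ$ for a
horizontal extension of $Z$. Differentiating $(Z,\phi x)=0$ gives
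$(A_YZ,\phi x)=(Y,\phi Z)$, so this curvature is $3\,\E(Y,\phi Z)^2$. In an
orthonormal horizontal frame we therefore have
\[
R_{ijkl}=\E\,[\,2\phi_{ij}\phi_{kl}+\phi_{ik}\phi_{jl}-\phi_{il}\phi_{jk}\,],
\]
since the right side has the symmetries of a curvature tensor and the
correct sectional curvatures. Writing
$(\xi,\phi\eta)=\sum\phi_{ik}\xi_i\eta_k$ and so on, we get
\[
\frac14\sum R_{ijkl}\,\xi_i\eta_k\xi_j\eta_l
=\frac12\,\E\bigl[(\xi,\phi\eta)^2-(\xi,\phi\xi)(\eta,\phi\eta)\bigr]
=\frac12\,\E L^2.
\]
Here $\phi_1,\phi_2,\phi_3$ are independent copies of $\phi$, and
\[
L=(\xi,\phi_3\eta)+\tfrac12\bigl(\xi,(\phi_1+\sqrt{-1}\,\phi_2)\xi\bigr)
-\tfrac12\bigl(\eta,(\phi_1-\sqrt{-1}\,\phi_2)\eta\bigr).
\]
The element $L$ is linear in centered Gaussian variables, with commuting
coefficients. Hence $\E e^L=\exp(\frac12\E L^2)$ and
$\kappa_x(t)=\E\,\Top e^{t(\xi,\eta)+L}$.

\emph{Step 2: Factoring over the planes.} Extend $\xi$, $\eta$ and $L$ from
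the horizontal space to all of $V$. Let $\epsilon_1,\dots,\epsilon_r$ be the
standard basis of $\R^r$. The element
\[
\Theta=\prod_{p=1}^r(\xi,\epsilon_px)(\eta,\epsilon_px)
\]
is $\Delta$ times the product of the $\xi_i\eta_i$ over an orthonormal
vertical frame. Thus
$\kappa_x(t)=\Delta^{-1}\E\,\Top(\Theta\,e^{t(\xi,\eta)+L})$, where $\Top$
now refers to $V$.

Let $x_j$ be the component of $x$ in the $j$-th plane, and put
$q_j=\sum_{s=1}^3(\lambda_j,\phi_s)^2$. Expanding $\Theta$ gives a sum over
pairs $B,B'$ of $r$-element subsets of $\{1,\dots,N\}$. The term for $B,B'$
has coefficient $\det\lambda_B\det\lambda_{B'}$, and factors $(\xi,Jx_j)$
for $j\in B$ and $(\eta,Jx_j)$ for $j\in B'$. The exponential is a product
of one even factor for each plane and one for $\R^{n_0}$. So only the terms
with $B=B'$ contribute. The factor of the $j$-th plane has top coefficient
$t^2+q_j$. After multiplication by $(\xi,Jx_j)(\eta,Jx_j)$ it has top
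coefficient $t|x_j|^2$. Therefore
\begin{equation}
\label{eq:planes}
\Top\bigl(\Theta\,e^{t(\xi,\eta)+L}\bigr)=t^{n_0+r}\sum_B(\det\lambda_B)^2
\prod_{j\in B}|x_j|^2\prod_{j\notin B}(t^2+q_j).
\end{equation}
All coefficients are non-negative, so we may integrate in any order.

\emph{Step 3: Integration.} Lift the integral over $M$ to $V$ by dividing by
the orbit volume. The powers of $\Delta$ cancel, as
$-\frac12+\frac32-1=0$. So $\beta(V,T;t)$ is the integral of
(\ref{eq:planes}) over $V\times\R^{3r}$ against
\[
(2\pi)^{-n/2-2r}\exp\Bigl(-\tfrac12|x|^2-\tfrac12\sum_jq_j|x_j|^2\Bigr).
\]
Integrating over $x$ leaves the factor $2/(1+q_j)^2$ for $j\in B$ and the
factor $1+(t^2-1)/(1+q_j)$ for $j\notin B$. Expanding the product gives
\[
\beta(V,T;t)=\frac{2^rt^{n_0+r}}{(2\pi)^{2r}}
\sum_{S\text{ spanning}}(t^2-1)^{|S|-r}I_S,
\]
where
\[
I_S=\int_{\R^{3r}}\sum_{B\subseteq S}(\det\lambda_B)^2
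\prod_{j\in B}\frac1{1+q_j}\prod_{j\in S}\frac1{1+q_j}
\;d\phi_1d\phi_2d\phi_3.
\]
For $w\in(0,\infty)^S$ let $Q_w=\sum_jw_j\lambda_j\lambda_j^T$. By the
Cauchy--Binet formula,
$\det Q_w=\sum_{B\subseteq S}(\det\lambda_B)^2\prod_{j\in B}w_j$. Write
$(1+q)^{-1}$ and $(1+q)^{-2}$ as the integrals of $e^{-w(1+q)}$ and
$we^{-w(1+q)}$ over $w>0$. The Gaussian integral over $\R^{3r}$ then yields
\[
I_S=\pi^{3r/2}\int e^{-\sum w_j}(\det Q_w)^{1-3/2}\,dw.
\]
In the same way,
$(2\pi)^rv_S=\pi^{r/2}\int e^{-\sum w_j}(\det Q_w)^{-1/2}dw$. So
$I_S=\pi^r(2\pi)^rv_S$, which is finite because $S$ is spanning. This
proves the formula.

\emph{Step 4: Rationality.} The function $1/(1+s^2)$ is the Fourier
transform of $e^{-|u|}/2$. Hence $v_S$ is the density at $0$ of
$\sum_{j\in S}u_j\lambda_j$, where the $u_j$ are independent with density
$e^{-|u|}/2$. Choosing a basis $B\subseteq S$, we find
\[
v_S=\frac{1}{2^{|S|}\,|\det\lambda_B|}\int_{\R^{S\setminus B}}e^{-\|u\|}\,du.
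\]
Here $\|u\|$ is the $\ell^1$-norm of the unique extension of $u$ to a vector
in $\R^S$ with $\sum_ju_j\lambda_j=0$. The integral is $(|S|-r)!$ times the
volume of the unit ball of this norm, which is a rational polytope.
\end{proof}

\begin{example}
For the Hopf action of the circle on $\R^4$ we have
$v_{\{1\}}=v_{\{2\}}=1/2$ and $v_{\{1,2\}}=1/4$. Thus
$\beta=(t^3+3t)/4$. This agrees with a direct computation on the orbit
space, which is the cone over a $2$-sphere of radius $1/2$. \qed
\end{example}

\subsection{Rationality and its Failure}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose that the identity component of $G$ is abelian. The same then holds
for all groups that occur in (\ref{eq:def}) and in the recursion for
$\gamma$. The group $N(H)/H$ acts on $V^H$ with trivial principal
stabilizer. So its polynomial $\beta$ is that of its identity component,
which is a torus acting faithfully, divided by the number of components. By
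Proposition~\ref{prop:torus}, all these polynomials have rational
coefficients. By induction the numbers $\gamma$ are rational, and hence so
are the $\nu_k$.

Now let $SO(3)$ act on $3\times3$ matrices. The principal orbits consist of
the matrices of rank at least $2$ and form a manifold $M$ of dimension $6$.
The other terms of (\ref{eq:def}) have degree at most $3$. Hence
$\nu_4/\nu_6$ is the mean of $\frac12\scal$ with respect to the weight
$e^{-|y|^2/2}$ on $M$.

Right multiplication by $O(3)$ acts on $M$ by isometries, so it suffices to
compute the curvature at $x=\mathrm{diag}(s_1,s_2,s_3)$. Put $l_i=s_i^2$ and
$X_{ij}=E_{ij}-E_{ji}$. The vertical vectors $X_{ij}x$, $i<j$, are
orthogonal with squared lengths $l_i+l_j$. The matrices $E_{ii}$ and
$h_{ij}=(s_iE_{ij}+s_jE_{ji})/\sqrt{l_i+l_j}$ form an orthonormal horizontal
frame. The only pairs $\{Y,Z\}$ in this frame with $(Y,X_{12}Z)\ne0$ are
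$\{E_{11},h_{12}\}$, $\{E_{22},h_{12}\}$ and $\{h_{13},h_{23}\}$. The squares
of these inner products are
\[
\frac{l_2}{l_1+l_2},\qquad\frac{l_1}{l_1+l_2},\qquad
\frac{l_1l_2}{(l_1+l_3)(l_2+l_3)}.
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of
the $l_i$, and let
$\Delta=\prod_{i<j}(l_i+l_j)=\sigma_1\sigma_2-\sigma_3$. O'Neill's formula
gives
\[
\tfrac12\scal=3\sum_{i<j}\Bigl(\frac1{l_i+l_j}+\frac{l_il_j}{\Delta}\Bigr)
=\frac{3(\sigma_1^2+2\sigma_2)}{\Delta}.
\]
On the unit sphere $\sigma_1=1$ this equals $6+3(1+2\sigma_3)/\Delta$.

By the singular value decomposition, the image of Lebesgue measure is
proportional to $\sigma_3^{-1/2}d\sigma_1d\sigma_2d\sigma_3$. The orbit
volume is proportional to $\Delta^{1/2}$. So on the unit sphere of $M$ we
must average against $(\sigma_3\Delta)^{-1/2}d\sigma_2d\sigma_3$.

For fixed $\sigma_3$, the variable $\sigma_2$ ranges over an interval. Its
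endpoints are attained at $l=(s/2,s/2,1-s)$, the lower one for $s<2/3$ and
the upper one for $s>2/3$. There $\sigma_3=s^2(1-s)/4$ and
$\Delta=s(2-s)^2/4$. Integrating over $\sigma_2$ first, we obtain
\[
\iint F(\sigma_3)\,\Delta^{p-1}\sigma_3^{-1/2}\,d\sigma_2d\sigma_3
=-\frac1p\int_0^1F(\sigma_3)\,\Delta^p\,\frac{2-3s}{2\sqrt{1-s}}\,ds.
\]
We apply this with $(F,p)=(1,\frac12)$ and $(F,p)=(1+2\sigma_3,-\frac12)$.
Under the density $1/(\pi\sqrt{s(1-s)})$, the functions $s$, $s^2$, $s^3$
and $1/(2-s)$ have means $\frac12$, $\frac38$, $\frac5{16}$ and
$1/\sqrt2$. With $\E$ denoting this mean, the two integrals are
\begin{align*}
I_0&=-\frac\pi2\,\E\bigl[4s-8s^2+3s^3\bigr]=\frac\pi{32},\\
I_1&=2\pi\,\E\Bigl[\frac4{2-s}-1-2s-\frac{s^2}2-\frac{3s^3}2\Bigr]
=\pi\Bigl(4\sqrt2-\frac{85}{16}\Bigr).
\end{align*}
The mean of $\frac12\scal$ on the unit sphere is thus
$6+3I_1/I_0=384\sqrt2-504$. Finally, $\scal$ is homogeneous of degree $-2$.
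Under the Gaussian weight, $|y|^2$ has a chi-square distribution with $6$
degrees of freedom, so $|y|^{-2}$ has mean $1/4$. Therefore
$\nu_4/\nu_6=96\sqrt2-126$.
\end{proof}

\end{document}
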